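\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclarePairedDelimiter \abs{\lvert}{\rvert}
\DeclarePairedDelimiter \norm{\lVert}{\rVert}
\DeclarePairedDelimiterX \ip[2]{\langle}{\rangle}{#1,#2}
\DeclarePairedDelimiterXPP \Prob[1]{\mathbb{P}}\{\}{}{#1}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \I {\mathcal{I}}
\def \e {\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Discrepancy and the adaptive adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a deterministic online algorithm can keep a signed walk inside a symmetric convex body in $\R^d$ for $n \ge d$ steps. We show that a randomized algorithm can then keep it inside a constant dilate forever, discarding each step with probability at most $e^{-n}$. It follows that, for every set of steps and every norm, the optimal online discrepancy of $T \ge e^d$ steps fixed in advance agrees, up to an absolute factor, with that of $\log T$ steps chosen adaptively. For set systems of any fixed sparsity $s$, we find the order of the adaptive discrepancy in all dimensions, and that of the oblivious discrepancy up to an additive $O(\log d)$. The exponent of $\log T$ is $(2^{s-1}-1)/(2^s-1)$, which is $1/3$ for graphs and $3/7$ for triple systems.
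\end{abstract}

\maketitle

\section{Introduction}

\subsection{Signed walks}

Fix a norm $\norm{\cdot}$ on $\R^d$ and a bounded set $V \subset \R^d$ containing a nonzero vector. Steps $v_1,v_2,\ldots \in V$ arrive one at a time. An {\em online algorithm} gives each step a sign $\e_k = \pm 1$ before seeing the next one, and tries to keep the walk
$$
S_k = \sum_{j=1}^k \e_j v_j
$$
close to the origin. When discards are allowed, it may also set $\e_k=0$.

Smirnov and Vershynin \cite{SV} showed that a walk with random signs can be confined forever at a discard rate governed by Fisher information. For unit steps and a cube of side $y$, their rate is $O(1/y)$. An algorithm that chooses the signs can do much better. Once the rate drops well below $1/T$, a run of $T$ steps is likely to have no discards at all, and we arrive at the problem of online discrepancy. Its known solutions are tailored to particular families of steps, such as the Euclidean ball \cite{KRR} or the edges of a graph \cite{Lei}.

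{\em Given the steps and the norm, what determines the cost of confinement? What is the best possible online discrepancy?}

\subsection{The adaptive adversary}

We answer these questions in terms of a short game with no randomness in it. Let $A(n)$ be the smallest radius $r$ for which some {\em deterministic} online algorithm, without discards, guarantees
$$
\max_{k \le n} \norm{S_k} \le r \quad \text{for all } v_1,\ldots,v_n \in V.
$$
Equivalently, the steps are chosen by an {\em adaptive} adversary, who sees all previous signs. By backward induction, $A(n)=f_n(0)$, where
$$
f_0(x) = \norm{x}, \qquad
f_{k+1}(x) = \max \Big( \norm{x}, \; \sup_{v \in V} \min_{\pm} f_k(x \pm v) \Big).
$$
In particular, the radius $A(n)$ is achieved, and for every $r<A(n)$ the adversary has a strategy that forces $\max_{k \le n} \norm{S_k}>r$. The function $A$ is positive and nondecreasing. Restarting an optimal algorithm every $n$ steps gives
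\begin{equation}	\label{eq: restart}
	A(k) \le \lceil k/n \rceil \, A(n).
\end{equation}

\subsection{Discrepancy}

Call a random vector $X$ in $\R^d$ {\em $V$-smooth} if it has density $e^{-Q}$, where $Q \colon \R^d \to \R$ is convex and
$$
\abs{Q(x+tv)-Q(x)} \le \abs{t} \quad \text{for all } x \in \R^d,\ v \in V,\ t \in \R.
$$
This is a pointwise bound on the score along each step. Fisher information bounds the same score in mean square.

Our main theorem turns $n$ steps of deterministic control into permanent control, at a cost exponentially small in $n$.

\begin{theorem}	\label{thm: main}
	Let $n \ge 1$ be an integer and let $a \ge A(n)$. Assume at least one of the following:
	\begin{enumerate}[\quad (i)]
		\item $n \ge d$;
		\item $\Prob{\norm{X} \le a} \ge e^{-n}$ for some $V$-smooth random vector $X$.
	\end{enumerate}
	Then there is a randomized online algorithm with discards such that, for every fixed sequence $v_1,v_2,\ldots \in V$ and every $k$,
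	$$
	\norm{S_k} \le 1296\,a \quad \text{deterministically}, \qquad
	\Prob{v_k \text{ is discarded}} \le e^{-n}.
	$$
\end{theorem}

We prove this in Section~\ref{s: upper}. As in \cite{SV}, the algorithm is driven by a Markov chain with a stationary density. The new point is the choice of that density: its potential is a convex relaxation of the time that an adaptive adversary needs to reach a given position.

\subsection{The oblivious adversary}

Now forbid discards. Let $D(T)$ be the infimum of the radii $r$ for which some randomized online algorithm guarantees
$$
\Prob[\Big]{\max_{k \le T} \norm{S_k} \le r} \ge \frac12
\quad \text{for every fixed sequence } v_1,\ldots,v_T \in V.
$$
This is the optimal online discrepancy against an {\em oblivious} adversary.

\begin{corollary}[Oblivious versus adaptive]	\label{cor: oblivious}
	Let $T \ge 4$ and $L = \lceil \log T \rceil$. For every set of steps and every norm,
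	$$
	\tfrac18 A(L) \le D(T) \le 1296 \, A(L+d).
	$$
	In particular, if $T \ge e^d$, then $D(T)$ and $A(L)$ agree up to an absolute factor.
\end{corollary}

\begin{proof}
	Run the algorithm of Theorem~\ref{thm: main} with $n=L+d$ and $a=A(n)$, and use arbitrary signs from the first discard on. A discard occurs by time $T$ with probability at most $Te^{-n} \le 1/e$. This gives the upper bound.

	For the lower bound, take $n = \lfloor \frac12 \log_2 T \rfloor$ and $M=2^n$, so that $Mn \le T$ and $L \le 4n$. Proposition~\ref{prop: lower} below and \eqref{eq: restart} give $D(T) \ge A(n)/2 \ge A(L)/8$. The last assertion follows from \eqref{eq: restart}.
\end{proof}

So, over long horizons, an oblivious adversary can do essentially nothing better than guess $\log T$ signs in a row.

\subsection{Example: sparse vectors}

Consider the online Beck--Fiala problem: the norm is $\norm{\cdot}_\infty$, and $V$ consists of the vectors in $\{-1,0,1\}^d$ with at most $s$ nonzero entries. Put
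$$
\gamma_k \coloneqq \frac{2^{k-1}-1}{2^k-1},
\qquad
G_s(n,d) \coloneqq \min_{1 \le k \le s} n^{\gamma_k} \, d^{(s-k)/(2^k-1)}.
$$
Thus $\gamma_1,\gamma_2,\gamma_3,\gamma_4 = 0,\frac13,\frac37,\frac7{15}$. For instance,
$$
G_2(n,d) = \min\big(d,\, n^{1/3}\big), \qquad
G_3(n,d) = \min\big(d^2,\, (nd)^{1/3},\, n^{3/7}\big).
$$
For every $s$, we have $G_s(n,d)=n^{\gamma_s}$ when $d \ge n^{1/3}$. Below, $c_s$ and $C_s$ denote positive constants that depend only on $s$.

\begin{theorem}[Adaptive Beck--Fiala]	\label{thm: sparse}
	For all $d \ge s \ge 2$ and $n \ge 1$,
	$$
	c_s \, G_s(n,d) \le A(n) \le C_s \, G_s(n,d).
	$$
	The lower bound holds even if $V$ contains only the $0/1$ vectors with exactly $s$ ones.
\end{theorem}

The proof is in Section~\ref{s: sparse}. Combining the two theorems, we get:

\begin{corollary}[Oblivious Beck--Fiala]	\label{cor: sparse}
	For all $d \ge s \ge 2$ and $T \ge 4$,
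	$$
	c_s \, G_s(\log T,d) \le D(T) \le C_s \big( G_s(\log T,d) + \log d \big).
	$$
	If $\log d \le (\log T)^{\gamma_s}$, then $D(T)$ is of order $G_s(\log T,d)$. If also $d \ge (\log T)^{1/3}$, then
	$$
	c_s (\log T)^{\gamma_s} \le D(T) \le C_s (\log T)^{\gamma_s}.
	$$
\end{corollary}

\begin{proof}
	The lower bound follows from Corollary~\ref{cor: oblivious} and Theorem~\ref{thm: sparse}. For the upper bound, let $X$ have independent coordinates with density $e^{-\abs{x}/s}/(2s)$. It is $V$-smooth, and a union bound gives $\Prob{\norm{X}_\infty \le s\log(2d)} \ge 1/2$. So Theorem~\ref{thm: main}(ii) applies with $n = \lceil \log T \rceil+1$ and $a = A(n)+s\log(2d)$, and we finish as in Corollary~\ref{cor: oblivious}. Finally, each term with $k<s$ in the definition of $G_s$ is at least $c_s \log d$, and the term with $k=s$ is at least $\log d$ by assumption.
\end{proof}

In particular, in this range of dimensions {\em every fixed sparsity beats the Gaussian rate $\sqrt{\log T}$ by a power of $\log T$.}

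\subsection{Related results}

The deterministic game was studied by Spencer \cite{Spencer} and B\'ar\'any \cite{Barany}. For steps in the Euclidean ball and an oblivious adversary, Kulkarni, Reis and Rothvoss \cite{KRR}, improving on \cite{ALS,LSS}, found the optimal $\ell^\infty$ bound $\Theta(\sqrt{\log T})$. Aden-Ali \cite{AA} attained it in linear time by coupling three Gaussian Metropolis chains. Altschuler and Tikhomirov \cite{AT} used this coupling with a compactly supported density to get discrepancy $O(\sqrt{s})$ when the sparsity $s$ is slightly more than $\log T$. Our algorithm follows the same scheme, with a different density and a modified chain.

The case of steps $e_i-e_j$ is the carpool problem \cite{FW,Ajtai}. Lower bounds of order $\min(d,n^{1/3})$ and $(\log T)^{1/3}$ go back to Ajtai et al.\ \cite{Ajtai}. They were recently matched by Bansal, Prabhu, Singla and Sundaram \cite{BPSS} for the adaptive adversary, and by Lei \cite{Lei} for the oblivious one, as conjectured in \cite{KRR}. For fixed $s \ge 3$, worst-case inputs and large $d$, the best earlier upper bounds we know of are $O(\sqrt{n})$ and $O(\sqrt{\log T})$, respectively.

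Deriving oblivious lower bounds by guessing is standard \cite{Ajtai,KRR}. For random sparse vectors, Wengiel \cite{Wengiel} used a forcing strategy with a distinguished coordinate to prove lower bounds that are powers of $\log T/\log d$. Our lower bounds are of the same kind. The main contribution here is the upper bounds.

Two limitations should be noted. Lei's theorem holds in every dimension, while Corollary~\ref{cor: sparse} has the additive term $\log d$. We do not know whether this term can be removed for $s \ge 3$, so the case of $T$ polynomial in $d$ stays open. Also, we make no claim about running time.

\subsection{Optimality}

The trade-off in Theorem~\ref{thm: main} is optimal up to constant factors in the radius and in the exponent.

\begin{proposition}[Optimality]	\label{prop: lower}
	Let $n,M \ge 1$ be integers and let $r<A(n)/2$. Consider any randomized online algorithm.
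	\begin{enumerate}[\quad (a)]
		\item If it always maintains $\norm{S_k} \le r$, then on some fixed sequence of $Mn$ steps,
		$$
		\E \#\{\text{discarded}\} \ge M2^{-n}.
		$$
		\item If it never discards, then on some fixed sequence of $Mn$ steps,
		$$
		\Prob[\Big]{\max_{k \le Mn} \norm{S_k} \le r} \le (1-2^{-n})^M.
		$$
	\end{enumerate}
\end{proposition}

This is proved in Section~\ref{s: lower}. Some hypothesis like (i) or (ii) is also necessary. If $V$ is the standard basis and the norm is $\ell^1$, then $A(n)=\min(n,d)$ and $D(T)=\min(T,d)$, so $D(T)$ can be far larger than $A(L)$ when $T$ is much smaller than $e^d$.

\section{Upper bound: proof of Theorem~\ref{thm: main}}	\label{s: upper}

\subsection{From an algorithm to a convex potential}

The positions that a deterministic algorithm visits may form a very irregular set. We replace them by a convex function that, through every point and along every step, has a segment on which it barely rises.

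\begin{lemma}[Potential]	\label{lem: potential}
	There is a convex function $\Psi \colon \R^d \to \R$ such that
	$$
	\frac{n}{a}\norm{x} \le \Psi(x) \le \frac{n}{a}\norm{x}+n \quad \text{for all } x,
	$$
	and for all $x \in \R^d$ and $v \in V$ there is $t \in [0,1]$ with
	$$
	\Psi(x+tv) \le \Psi(x)+1, \qquad \Psi(x+(t-1)v) \le \Psi(x)+1.
	$$
\end{lemma}

\begin{proof}
	Fix an optimal deterministic algorithm for $n$ steps, and restart it every $n$ steps. A {\em history} $H$ is a finite, possibly empty, sequence of vectors from $V$. Write $\abs{H}$ for its length and $S(H)$ for the position of the walk after the algorithm has processed it. Then
	\begin{equation}	\label{eq: history}
		\frac{n}{a} \norm{S(H)} \le n \big\lceil \abs{H}/n \big\rceil \le \abs{H}+n.
	\end{equation}
	Define
	$$
	\Psi(x) \coloneqq n + \inf_H \Big( \E \abs{H} + \frac{n}{a} \norm{x - \E S(H)} \Big),
	$$
	where the infimum is over {\em random} histories that take finitely many values. This function is Lipschitz. It is convex, since a mixture of random histories is a random history. The empty history gives the upper bound on $\Psi$. The lower bound follows from \eqref{eq: history} and the triangle inequality.

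	Now fix $x$, $v$ and $\eta>0$, and take a random history $H$ that comes within $\eta$ of the infimum. Let $\e$ be the sign that the algorithm would give to $v$ after $H$, and let $t = \Prob{\e=1}$. Define $H^+$ by appending $v$ to $H$ if $\e=1$, and leaving $H$ unchanged otherwise. Define $H^-$ by appending $v$ only if $\e=-1$. Then
	$$
	\E S(H^+) = \E S(H)+tv, \qquad \E S(H^-) = \E S(H)+(t-1)v, \qquad \abs{H^\pm} \le \abs{H}+1.
	$$
	Using $H^+$ and $H^-$ in the definition of $\Psi$, we see that $\Psi(x+tv)$ and $\Psi(x+(t-1)v)$ are at most $\Psi(x)+1+\eta$. Let $\eta \to 0$ along a sequence for which $t$ converges.
\end{proof}

\subsection{The stationary density}

Put $U(x) \coloneqq \frac14 \Psi(x/6)$ and $\mu \coloneqq n/(24a)$. By Lemma~\ref{lem: potential} and convexity,
\begin{equation}	\label{eq: U}
	\mu \norm{x} \le U(x) \le \mu\norm{x}+n/4,
\end{equation}
and for all $x \in \R^d$ and $v \in V$,
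\begin{equation}	\label{eq: segment}
	\text{the interval } \{ t \in \R : U(x+tv) \le U(x)+\tfrac14 \} \text{ has length at least } 6.
\end{equation}
In case (i), put $q \coloneqq 0$. In case (ii), put $q(x) \coloneqq Q(x/20)$, where $e^{-Q}$ is the density of $X$. Either way, $q$ is convex and changes by at most $\abs{t}/20$ under a shift by $tv$, for $v \in V$. Let $\pi$ be the probability density
$$
\pi(x) \propto e^{-q(x)-U(x)} \, \mathbf{1}_{\{U(x) \le 9n\}}.
$$
It is log-concave, and by \eqref{eq: U} it is supported in the ball of radius $216a$.

\begin{lemma}[The boundary layer is light]	\label{lem: tail}
	If $w \sim \pi$, then $\Prob{U(w) > 9n-\frac14} \le e^{-3n}$.
\end{lemma}

\begin{proof}
	Conditioning on $\{U \le 9n\}$ can only decrease the probability of this event. So it is enough to bound the ratio
	$$
	\rho \coloneqq \int_{\{U>9n-1/4\}} e^{-q-U} \Big/ \int_{\R^d} e^{-q-U}.
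	$$
	In case (i), let $J = \int e^{-\mu\norm{x}} \, dx$. By \eqref{eq: U}, the denominator is at least $e^{-n/4}J$, and the numerator is at most
	$$
	e^{-9n/2+1/8} \int e^{-U/2} \le e^{-9n/2+1/8} \, 2^d J.
	$$
	Since $d \le n$, this gives $\rho \le e^{-3n}$.

	In case (ii), the vector $20X$ has density proportional to $e^{-q}$. By \eqref{eq: U}, we have $U(20X) \le 2n$ whenever $\norm{X} \le a$. Hence
	$$
	\rho \le \frac{e^{-9n+1/4}}{\E e^{-U(20X)}}
	\le \frac{e^{-9n+1/4}}{e^{-2n} e^{-n}} \le e^{-3n}. \qedhere
	$$
\end{proof}

Fix a nonzero $v \in V$, and consider a {\em lattice line} $x+\Z v$ with $\pi(x)>0$. The values of $\pi$ on it form a finitely supported unimodal sequence. Let $x_0$ be the first point of the line, in the direction of $v$, where this sequence is maximal. Call the line {\em good} if
$$
\max \big( \pi(x_0+3v), \, \pi(x_0-3v) \big) \ge \tfrac23 \pi(x_0),
$$
and {\em bad} otherwise.

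\begin{lemma}[Bad lines lie in the boundary layer]	\label{lem: good}
	If $U(x) \le 9n-\frac14$, then the line $x+\Z v$ is good.
\end{lemma}

\begin{proof}
	Let $y$ be whichever of $x$ and $x_0$ has the smaller value of $U$, and let
	$$
	h = \max \big( U(x_0), \, U(y)+\tfrac14 \big).
	$$
	Then $h \le 9n$ and $h \le U(x_0)+\frac14$. The interval $\{t : U(x_0+tv) \le h\}$ contains $0$, and its length is at least $6$ by \eqref{eq: segment} applied at $y$. So it contains some $t \in \{-3,3\}$. For this $t$,
	$$
	\pi(x_0+tv) \ge e^{-1/4-3/20} \, \pi(x_0) \ge \tfrac23 \pi(x_0). \qedhere
	$$
\end{proof}

\subsection{A chain that moves often enough}

Call a law of a random variable $\delta \in \{-1,0,1\}$ {\em balanced} if
$$
\tfrac13 \le \Prob{\delta \ne 0} \le \tfrac23
\quad \text{and} \quad
\abs{\E \delta} \le \tfrac13.
$$
We want a reversible chain on each good line whose steps have balanced laws. The Metropolis chain almost works, but it may move too rarely at the mode. This can be repaired by changing two of its flows.

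\begin{lemma}[Repairing the Metropolis chain]	\label{lem: flows}
	Let $(\pi_k)_{k \in \Z}$ be a nonnegative unimodal sequence with maximum $\pi_0$, and assume that $\max(\pi_3,\pi_{-3}) \ge \frac23 \pi_0$. Then there are numbers $\varphi_k \ge 0$ such that, for all $k$,
	\begin{equation}	\label{eq: flows}
		\frac{\pi_k}{3} \le \varphi_{k-1}+\varphi_k \le \frac{2\pi_k}{3},
		\qquad
		\abs{\varphi_k-\varphi_{k-1}} \le \frac{\pi_k}{3}.
	\end{equation}
\end{lemma}

\begin{proof}
	By symmetry, assume $\pi_3 \ge \frac23\pi_0$. Start with $\varphi_k = \frac13 \min(\pi_k,\pi_{k+1})$. Both $\varphi_{k-1}$ and $\varphi_k$ lie in $[0,\pi_k/3]$, and for $k \ne 0$ one of them equals $\pi_k/3$. So the only inequality that can fail is the first one, at $k=0$. If it does, put
	$$
	\Delta = \frac{\pi_0-\pi_1-\pi_{-1}}{3} \in \Big(0,\frac{\pi_0}{9}\Big],
	$$
	add $\Delta$ to $\varphi_0$, and subtract $\Delta$ from $\varphi_1$. Note that $6\Delta \le \pi_3 \le \pi_2$, so $\varphi_1$ stays nonnegative. Only three sites are affected.

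	At $k=0$, the sum of the flows is now $\pi_0/3$, which also bounds their difference. At $k=1$, the sum is unchanged, and the difference is $(\pi_1-\pi_2)/3+2\Delta \le \pi_1/3$. At $k=2$, both flows still lie in $[0,\pi_2/3]$, and their sum is $(\pi_2+\pi_3)/3-\Delta \ge \pi_2/3$.
\end{proof}

This defines a Markov transition for each nonzero $v \in V$. On a bad line, the chain stays where it is. On a good line, apply Lemma~\ref{lem: flows} to $\pi_k = \pi(x_0+kv)$. From the point $x_0+kv$, move by $v$ with probability $\varphi_k/\pi_k$, move by $-v$ with probability $\varphi_{k-1}/\pi_k$, and otherwise stay. By \eqref{eq: flows}, no flow enters a point where $\pi$ vanishes, and on good lines the step has a balanced law. Detailed balance holds by construction, so the transition preserves $\pi$.

The next lemma is the three-way coupling of Aden-Ali \cite{AA}. Our hypothesis is slightly weaker than his, so we reproduce the argument.

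\begin{lemma}[Three steps make a sign]	\label{lem: coupling}
	Any three balanced laws have a coupling with $\delta_1+\delta_2+\delta_3 \in \{-1,1\}$. Any two have a coupling with $\abs{\delta_1+\delta_2} \le 1$.
\end{lemma}

\begin{proof}
	Write $\alpha_j = \Prob{\delta_j=1}$, $\beta_j = \Prob{\delta_j=-1}$, and define $\tau \ge 0$ by
	$$
	1+2\tau = \sum_{j=1}^3 (\alpha_j+\beta_j).
	$$
	Since the laws are balanced, $2\tau \le \alpha_j+\beta_j+\frac13 \le 2(\alpha_j+\beta_j)$. So the intervals
	$$
	\big[ \tau-\min(\tau,\beta_j), \; \min(\tau,\alpha_j) \big]
	$$
	are nonempty. Also, $\abs{\sum_j (\alpha_j-\beta_j)} \le 1$ implies $\sum_j \alpha_j \ge \tau$ and $\sum_j \beta_j \ge \tau$. Hence the right endpoints add up to at least $\tau$, and the left endpoints to at most $2\tau$. Choose $x_j$ in the $j$th interval so that $\tau \le \sum_j x_j \le 2\tau$.

	If $\tau>0$, the point $(x_j/\tau)_j \in [0,1]^3$ has coordinate sum in $[1,2]$, so it is an average of nonconstant $0/1$ vectors. With probability $\tau$, draw such a vector, and let it indicate which $\delta_j$ equal $1$; the others equal $-1$. Otherwise, make exactly one $\delta_j$ nonzero, giving $\delta_j=1$ the probability $\alpha_j-x_j$ and $\delta_j=-1$ the probability $\beta_j-\tau+x_j$. These six numbers are nonnegative and add up to $1-\tau$, and the marginals are correct.

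	For two laws, note that $\alpha_j,\beta_j \le 1/2$. In the antithetic quantile coupling, $\delta_1$ and $\delta_2$ are therefore never both $1$ or both $-1$.
\end{proof}

\subsection{The algorithm}

We may assume that all steps are nonzero, since a zero step can be given any sign.
\begin{itemize}
	\item Draw three starting points $w_0^1,w_0^2,w_0^3$ from $\pi$.
	\item When $v_k$ arrives, let each chain make its transition in direction $v_k$, so that $w_k^j = w_{k-1}^j+\delta_j v_k$.
	\item Couple the steps of the chains that lie on good lines by Lemma~\ref{lem: coupling}. The other chains have $\delta_j=0$.
	\item Output $\e_k = \delta_1+\delta_2+\delta_3 \in \{-1,0,1\}$.
\end{itemize}

Given the past, the law of each $\delta_j$ depends only on $w_{k-1}^j$ and $v_k$. The steps are fixed in advance, so induction gives $w_k^j \sim \pi$ for all $j$ and $k$. Moreover,
$$
S_k = \sum_{j=1}^3 \big( w_k^j-w_0^j \big),
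\qquad \text{so} \qquad
\norm{S_k} \le 6 \cdot 216\,a = 1296\,a.
$$
A step can be discarded only if some chain lies on a bad line. By Lemmas~\ref{lem: tail} and~\ref{lem: good}, this has probability at most $3e^{-3n} \le e^{-n}$. This completes the proof of Theorem~\ref{thm: main}. \qed

\section{Lower bound: proof of Proposition~\ref{prop: lower}}	\label{s: lower}

Fix a strategy of the adaptive adversary that, starting from the origin, forces the walk to a distance greater than $2r$ within $n$ steps. We build a random input from $M$ blocks of length $n$. In each block, draw fresh independent fair signs $g_1,\ldots,g_n$ as guesses. Let the $k$th step of the block be the vector that the strategy plays after the signs $g_1,\ldots,g_{k-1}$.

Call a guess {\em right} if it equals the algorithm's sign for that step, where a discard counts as $+1$. Given the earlier guesses and the algorithm's random bits, this sign is determined, while the guess is still a fair coin. So the events that a block has all its guesses right are independent, each with probability $2^{-n}$.

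Suppose a block has all guesses right and no discards. Then, at some time during the block, the walk is farther than $2r$ from its position at the start of the block. One of these two positions has norm greater than $r$. Thus, in (a) every block with all guesses right contains a discard, and in (b) every such block forces $\max_k \norm{S_k}>r$. Both bounds therefore hold on average over the guesses, and so each holds for some fixed input. \qed

\section{Sparse vectors: proof of Theorem~\ref{thm: sparse}}	\label{s: sparse}

Both bounds use the same scales. Fix an integer $p \ge 1$, and put
$$
b_r \coloneqq \min \big( d, \, p^{2^{r-1}} \big) \quad (1 \le r < s),
\qquad
R \coloneqq b_1 \cdots b_{s-1},
\qquad
m \coloneqq pR.
$$
For $1 \le r \le s$, let
$$
t_r \coloneqq \frac{R}{b_1 \cdots b_{r-1}},
\qquad \text{so that} \qquad
R = t_1 \ge t_2 \ge \cdots \ge t_s = 1.
$$
Then, for $1 \le r<s$,
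\begin{equation}	\label{eq: scales}
	b_r t_r \le m, \quad \text{with equality if } b_r<d.
\end{equation}
Indeed, the product $p\,b_1 \cdots b_{r-1}$ equals $p^{2^{r-1}}$ if $b_1,\ldots,b_{r-1}<d$, and it is at least $d$ otherwise. We will show that the adaptive discrepancy of $mR$ steps is of order $R$.

\subsection{The upper bound}

Let $h_r$ be the Huber function with threshold $st_r$:
$$
h_r(x) \coloneqq
\begin{cases}
	x^2/2, & \abs{x} \le st_r, \\
	st_r\abs{x}-(st_r)^2/2, & \abs{x}>st_r.
\end{cases}
$$
It is even and convex, and $0 \le h_r(x) \le st_r\abs{x}$. If $\abs{x} \le st_r-1$, then $h_r''=1$ on $(x-1,x+1)$, and so
\begin{equation}	\label{eq: huber}
	h_r(x+\delta) \ge h_r(x)+h_r'(x)\,\delta+\abs{\delta}-\tfrac12
	\quad \text{for all } \delta \in \R.
\end{equation}

Put $b_0 \coloneqq b_1$. A {\em selection} is a list $\I = (I_0,\ldots,I_{s-1})$ of sets of coordinates with $\abs{I_l}=b_l$. For $\theta \in \R^d$, define
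$$
\Phi_\I(\theta) \coloneqq \sum_{i=1}^d h_1(\theta_i)
+ \sum_{r=2}^s \; \sum_{i_1 \in I_0, \ldots,\, i_r \in I_{r-1}} \; \sum_{\sigma \in \{-1,1\}^r}
h_r \big( \sigma_1\theta_{i_1}+\cdots+\sigma_r\theta_{i_r} \big),
$$
and let $\Phi \coloneqq \max_\I \Phi_\I$. This function is convex and nonnegative, and $\Phi(0)=0$.

For a given $r$, fixing one of the indices $i_l$ leaves at most $b_1 \cdots b_{r-1} = R/t_r$ choices for the others. Since $h_r(x) \le st_r\abs{x}$, it follows that
\begin{equation}	\label{eq: Phi size}
	\Phi(\theta) \le sR\norm{\theta}_1 \sum_{r=1}^s r2^r \le s^2 2^{s+1} R \norm{\theta}_1.
\end{equation}
Despite this slow growth, $\Phi$ bends across every hyperplane orthogonal to a sparse vector.

\begin{lemma}[Bending]	\label{lem: bending}
	Let $v \in V$, and let $\theta$ satisfy $\norm{\theta}_1 \le m$ and $\ip{\theta}{v}=0$. Then there is $g \in \R^d$ such that
	$$
	\Phi(\theta+\delta) \ge \Phi(\theta)+\ip{g}{\delta}+\abs{\ip{\delta}{v}}-\frac{s}{2}
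	\quad \text{for all } \delta \in \R^d.
	$$
\end{lemma}

\begin{proof}
	We may assume $v \ne 0$. Order the coordinates by decreasing $\abs{\theta_i}$, and let $I_l$ consist of the first $b_l$ of them. This selection attains the maximum that defines $\Phi(\theta)$. Indeed, the function $\sum_\sigma h_r(\sigma_1x_1+\cdots+\sigma_rx_r)$ is even and convex in each variable, so it is nondecreasing in each $\abs{x_l}$.

	List the support of $v$ in the same order as $i_1,\ldots,i_k$, where $k \le s$. Let $r \le k$ be the largest number such that $i_l \in I_{l-1}$ for all $2 \le l \le r$. If $r<k$, then $i_{r+1} \notin I_r$. In that case $b_r<d$, and \eqref{eq: scales} gives
	$$
	\abs{\theta_{i_l}} \le \frac{m}{b_r} = t_r \le st_1-1
	\quad \text{for all } l>r.
	$$
	Since $\ip{\theta}{v}=0$, in either case the number $x \coloneqq \sum_{l \le r} v_{i_l}\theta_{i_l}$ satisfies
	$$
	\abs{x} \le (s-1)t_r \le st_r-1.
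	$$

	Now $h_r(x)$ is one of the terms of $\Phi_\I(\theta)$. For $r=1$ it is the term $h_1(\theta_{i_1})$. For $r \ge 2$, note that $i_1 \in I_0$, because $i_1$ precedes $i_2 \in I_1=I_0$. Apply \eqref{eq: huber} to this term and to the terms $h_1(\theta_{i_l})$ with $l>r$, and bound every other term from below by its tangent. With $g = \nabla \Phi_\I(\theta)$, we get
	$$
	\Phi_\I(\theta+\delta) \ge \Phi(\theta)+\ip{g}{\delta}
	+ \abs[\Big]{\sum_{l \le r} v_{i_l}\delta_{i_l}} + \sum_{l>r} \abs{\delta_{i_l}} - \frac{s}{2}.
	$$
	It remains to use the triangle inequality and the bound $\Phi \ge \Phi_\I$.
\end{proof}

\begin{lemma}[Greedy algorithm]	\label{lem: greedy}
	We have $A(mR) \le C_s R$.
\end{lemma}

\begin{proof}
	Consider the potential
	$$
	W(z) \coloneqq \max_{\norm{\theta}_1 \le m} \big( \ip{\theta}{z}-\Phi(\theta) \big).
	$$
	We claim that, for all $z \in \R^d$ and $v \in V$,
	\begin{equation}	\label{eq: one step}
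		\min_\pm W(z \pm v) \le W(z)+\frac{s}{2}.
	\end{equation}
	Let $\theta^\pm$ attain the maximum in $W(z \pm v)$, and put $\alpha^\pm = \pm\ip{\theta^\pm}{v}$. Then
	$$
	W(z \pm v) = \ip{\theta^\pm}{z}-\Phi(\theta^\pm)+\alpha^\pm \le W(z)+\alpha^\pm.
	$$
	So we may assume that $\alpha^+,\alpha^->0$. Some convex combination $\theta = \lambda^+\theta^+ + \lambda^-\theta^-$ is then orthogonal to $v$. Apply Lemma~\ref{lem: bending} with $\delta = \theta^\pm-\theta$ and average. The linear terms cancel, leaving
	$$
	\sum_\pm \lambda^\pm \big( \Phi(\theta^\pm)-\alpha^\pm \big) \ge \Phi(\theta)-\frac{s}{2}.
	$$
	Therefore
	$$
	\sum_\pm \lambda^\pm W(z \pm v) \le \ip{\theta}{z}-\Phi(\theta)+\frac{s}{2} \le W(z)+\frac{s}{2},
	$$
	which proves \eqref{eq: one step}.

	Let the algorithm always choose the sign that minimizes $W$. Since $W(0)=0$, we get $W(S_k) \le smR/2$ for all $k \le mR$. On the other hand, taking $\theta=\pm me_i$ and using \eqref{eq: Phi size}, we have
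	$$
	W(S_k) \ge m\norm{S_k}_\infty - s^2 2^{s+1} Rm.
	$$
	Comparing the two bounds proves the lemma.
\end{proof}

\subsection{The lower bound}

The adversary writes one coordinate of the walk in a mixed radix, and uses its digits to pick the next step.

\begin{lemma}[Forcing strategy]	\label{lem: forcing}
	With $1+b_1+\cdots+b_{s-1}$ coordinates and $2mR$ steps, each a $0/1$ vector with exactly $s$ ones, an adaptive adversary can force $\max_k \norm{S_k}_\infty \ge R/s$.
\end{lemma}

\begin{proof}
	Label one coordinate by $0$, and the others by pairs $(r,j)$ with $1 \le r<s$ and $0 \le j<b_r$. When the walk is at $z$, put $y = z_0+\lfloor R/2 \rfloor$. If $y \notin \{0,\ldots,R-1\}$, then $\abs{z_0} \ge R/2$ and the adversary has already won. Otherwise, write
	$$
	y = \sum_{r=1}^{s-1} j_r t_{r+1}, \quad 0 \le j_r<b_r,
	\qquad \text{and play} \qquad
	v = e_0+\sum_{r=1}^{s-1} e_{(r,j_r)}.
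	$$
	Consider the quantity
	$$
	E(z) \coloneqq \frac{y^2}{2} - \sum_{r,j} j\,t_{r+1}\,z_{(r,j)}.
	$$
	Whichever sign $\e$ the algorithm picks, the first term increases by $\e y+\frac12$ and the sum increases by $\e y$. So each step raises $E$ by exactly $\frac12$. Since $E(0) \ge 0$, after $2mR$ steps we have $E(z) \ge mR$, unless the adversary has won earlier.

	By \eqref{eq: scales}, for each $r$ we have $\sum_j j\,t_{r+1} \le b_r^2t_{r+1}/2 = b_rt_r/2 \le m/2$. Also, $y^2 \le R^2 \le mR$ at the final position. Hence
	$$
	mR \le \frac{mR}{2}+\frac{(s-1)m}{2}\norm{z}_\infty,
	$$
	and so $\norm{z}_\infty \ge R/s$.
\end{proof}

\subsection{Choosing the scale}

Write $n_p \coloneqq mR = pR^2$. The powers $p^{2^{r-1}}$ are nondecreasing in $r$, so
$$
R = \min_{1 \le k \le s} p^{2^{k-1}-1} d^{s-k}.
$$
Substituting $p=n_p/R^2$, we see that the inequality $R \le p^{2^{k-1}-1}d^{s-k}$ is equivalent to $R \le n_p^{\gamma_k} d^{(s-k)/(2^k-1)}$, with the same cases of equality. Therefore
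$$
R = G_s(n_p,d).
$$
Moreover, $n_1=1$, $n_p \to \infty$, and $n_{p+1} \le 2^{2^s} n_p$. So, given $n$, we can choose $p$ with $n \le n_p \le 2^{2^s}n$. Lemma~\ref{lem: greedy} then gives
$$
A(n) \le A(n_p) \le C_s \, G_s(n_p,d) \le C_s' \, G_s(n,d).
$$

For the lower bound, define the scales with $d' = \lfloor d/s \rfloor$ in place of $d$, and choose $p$ in the same way. Lemma~\ref{lem: forcing} then uses at most $1+(s-1)d' \le d$ coordinates. Together with \eqref{eq: restart}, it gives
$$
A(n) \ge c_s A(2n_p) \ge \frac{c_s}{s} \, G_s(n_p,d') \ge c_s' \, G_s(n,d).
$$
This completes the proof of Theorem~\ref{thm: sparse}. \qed

\end{document}
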